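\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HL}{\mathrm{H}_{\mm}}
\newcommand{\dg}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Fib}{Fib}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
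\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title{Gr\"obner degenerations with prescribed local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an unmixed positively graded algebra over a field.
We show that, in a suitable presentation, $R$ has a Gr\"obner degeneration that preserves the Hilbert functions of all the local cohomology modules $\HL^i(R)$ and whose limit is a multigraded algebra defined over $\ZZ$.
Any two algebras for which these functions agree have a common limit of this kind.
We determine exactly which functions occur and how they can jump in a degeneration.
As a consequence, $R$ has a fiber-full model over every Noetherian domain with the given fraction field.
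For subschemes of pure dimension, we deduce that fiber-full schemes become connected and satisfy the existence part of the valuative criterion after a Veronese re-embedding, and that the Cohen--Macaulay locus of a Hilbert scheme becomes connected in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field, $R$ be a \emph{graded $\kk$-algebra} (always finitely generated and $\NN$-graded, with $[R]_0=\kk$) of dimension $d\ge 1$, and $\mm=[R]_+$.
The \emph{table} of $R$ is the tuple $h_R=(h_R^0,\ldots,h_R^d)$ of functions
$$
h_R^i(\nu)=\dim_\kk\,[\HL^i(R)]_\nu .
$$
It determines the Hilbert function, the depth and the $a$-invariants of $R$.
We are concerned with two problems about the behavior of tables in families.

\begin{enumerate}[(a)]
\item
The first is to find degenerations that keep the table constant.
The main known results impose a condition on the special fiber.
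This is so for the theorem of Koll\'ar and Kov\'acs \cite{KK} on log canonical and $F$-pure singularities, for the theorem of Conca and Varbaro \cite{CV} on square-free initial ideals, and for the criterion of Cid-Ruiz and Ramkumar \cite{CRR2}.
They do not say whether a \emph{given} algebra degenerates, with constant table, to something simple.
The standard candidate usually fails: Herzog and Sbarra \cite{HS} showed that the reverse lexicographic generic initial ideal preserves the table only for sequentially Cohen--Macaulay algebras.

\smallskip
\item
The second is to understand all the algebras with a fixed table.
Cid-Ruiz \cite{CR} proved that the flat families with flat local cohomology are the \emph{fiber-full} ones, and that a family over a domain is fiber-full over a dense open set.
Cid-Ruiz and Ramkumar \cite{CRR1} then constructed the \emph{fiber-full scheme}, a quasi-projective refinement of the Hilbert scheme in which all the cohomology is fixed, and raised the problem of compactifying it.
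For the Hilbert scheme, we know when it is non-empty (Macaulay), that it is proper (Grothendieck), and that it is connected (Hartshorne \cite{Har66}).
One would like counterparts of these three theorems with the table in place of the Hilbert polynomial.
\end{enumerate}

We solve both problems for \emph{unmixed} algebras, those whose associated primes all have dimension $d$, when the presentation of the algebra is allowed to vary.
Below, $\ini_w(I)$ is the initial ideal with respect to an integer weight $w$ on the variables, and we call $S/\ini_w(I)$ a \emph{Gr\"obner degeneration} of any graded algebra isomorphic to $S/I$.

\begin{headthm}[Theorem~\ref{thm_main}, Corollary~\ref{cor_AB}]
\label{thmA}
Let $R$ and $R'$ be unmixed graded $\kk$-algebras of dimension $d\ge1$.
The following three conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $h_R=h_{R'}$.
\item $R$ and $R'$ are joined by a chain of fiber-full families over $\kk[t]$.
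\item There are a positively graded polynomial ring $S$, presentations $R\cong S/I$ and $R'\cong S/I'$, and weights $w$ and $w'$, such that
$$
\ini_w(I)=\ini_{w'}(I')=:J\qquad\text{and}\qquad h_R=h_{S/J}=h_{R'}.
$$
\end{enumerate}
Moreover, in {\rm (3)} the algebra $S/J$ can be chosen to come by base change from a $\ZZ^d$-graded algebra that is fiber-full over $\ZZ$.
\end{headthm}

Taking $R=R'$, we see that every unmixed algebra, with no hypothesis on its singularities, degenerates to a combinatorial one with the same table.
The limit is explicit: it is the trivial extension of a polynomial ring in $d$ variables by a direct sum of free modules and modules of Koszul cycles.
In general it cannot be defined by monomials (Remark~\ref{rem_monomial}).

We next describe the tables themselves.
The zero polynomial is given degree $-1$.

\begin{definition}
\label{def_admissible}
A tuple $h=(h^0,\ldots,h^d)$ of functions $\ZZ\to\NN$ is \emph{admissible} if:
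\begin{enumerate}
\item[(T1)] $h^0=0$, and each $h^i$ vanishes for $\nu\gg0$ and agrees with a quasi-polynomial $p^i$ for $\nu\ll0$, where $\deg p^i\le i-2$ for $0<i<d$ and $\deg p^d=d-1$.
\item[(T2)] The function $H:=\sum_i(-1)^i(h^i-p^i)$ is non-negative, vanishes for $\nu<0$, and has $H(0)=1$.
\item[(T3)] All the $h^i$ vanish on every residue class on which $p^d$ has degree less than $d-1$.
\end{enumerate}
A \emph{period} of $h$ is a common period of the $p^i$.
We write $h\preceq g$ if there are functions $\tau^i:\ZZ\to\NN$ with $\tau^{-1}=\tau^d=0$ and $g^i=h^i+\tau^i+\tau^{i-1}$ for $0\le i\le d$.
\end{definition}

The relation $h\preceq g$ says that $h$ comes from $g$ by consecutive cancellations.
It is known to hold when $g$ is the table of a degeneration (see Sbarra and Strazzanti \cite{SS}).
It turns out that there are no other constraints.

\begin{headthm}[Corollary~\ref{cor_AB}, Theorem~\ref{thm_model}]
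\label{thmB}
Let $\kk$ be any field and $d\ge1$.
\begin{enumerate}[\rm (i)]
\item A tuple $(h^0,\ldots,h^d)$ is the table of an unmixed graded $\kk$-algebra of dimension $d$ if and only if it is admissible.
\item Let $R$ be such an algebra and $g=(g^0,\ldots,g^d)$ be admissible. Then $R$ has a Gr\"obner degeneration with table $g$ if and only if $h_R\preceq g$.
\item Let $R$ be such an algebra and $B$ be a Noetherian domain with fraction field $\kk$. Then $R\cong\RR\otimes_B\kk$ for a finitely generated positively graded $B$-algebra $\RR$ that is fiber-full over $B$.
\end{enumerate}
\end{headthm}

Part (i) is exact and independent of the characteristic.
It should be compared with the work of De Stefani and Smirnov \cite{DS}, which describes the tables of modules of dimension at most two up to scalar multiples.
Part (iii) says that the fiber-full locus of \cite{CR} is the whole base for a suitable choice of model.
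For instance, every projective variety over $\mathbb{Q}$ has a flat projective model $\mathcal X\subset\PP^N_\ZZ$ such that $\HH^i(\mathcal X,\OO_{\mathcal X}(\nu))$ is torsion-free for all $i$ and $\nu$.

Finally, we turn to parameter spaces.
A subscheme $X\subset\PP_\kk^r$ is \emph{pure} if all its associated components have the same positive dimension.
The fiber-full scheme $\Fib^{\mathbf h}_{\PP^r}$ parametrizes the families for which $\HH^i(X,\OO_X(\nu))$ is locally free of rank $\mathbf h_i(\nu)$ for all $i$ and $\nu$.
Set $\mathbf h^{(m)}_i(\nu)=\mathbf h_i(m\nu)$.
We say that $Y\subset\PP^N_\kk$ is an \emph{$m$-limit} of $X$ if it is the flat limit, under a one-parameter subgroup of $\mathrm{GL}_{N+1}$, of the embedding of $X$ given by some basis of $\HH^0(X,\OO_X(m))$.

\begin{headthm}[Section~\ref{sect_conn}]
\label{thmC}
Fix $r$ and a polynomial $P$.
Let $\mathbf h$ be the cohomology function of a pure subscheme of $\PP^r$ with Hilbert polynomial $P$.
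For all sufficiently divisible $m$, and $N=P(m)-1$, the following hold:
\begin{enumerate}[\rm (i)]
\item There is a point $Y\in\Fib^{\mathbf h^{(m)}}_{\PP^N}(\ZZ)$ such that, for every infinite field $\kk$, the fiber $Y_\kk$ is an $m$-limit of every pure $X\in\Fib^{\mathbf h}_{\PP^r}(\kk)$.
\item Let $V$ be a discrete valuation ring with fraction field $\kk$. Every pure $X\in\Fib^{\mathbf h}_{\PP^r}(\kk)$, embedded by a suitable basis of $\HH^0(X,\OO_X(m))$, extends to a point of $\Fib^{\mathbf h^{(m)}}_{\PP^N}(V)$.
\item Suppose that some pure Cohen--Macaulay subscheme of $\PP^r$ has Hilbert polynomial $P$. There is a flat family $Y\subset\PP^N_\ZZ$ with pure Cohen--Macaulay fibers such that, for every infinite field $\kk$, the fiber $Y_\kk$ is an $m$-limit of every such subscheme of $\PP^r_\kk$. The same holds with Serre's condition $(S_\ell)$ in place of the Cohen--Macaulay condition.
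\end{enumerate}
\end{headthm}

Thus, after one re-embedding, all the subschemes in (i) lie in one connected component of a fiber-full scheme, and all those in (iii) lie in one connected component of the Cohen--Macaulay locus.
Part (iii) is a stable form, in every dimension, of Hartshorne's question \cite{Har01} on the connectedness of the Hilbert scheme of locally Cohen--Macaulay space curves.
Fumasoli \cite{Fum} obtained connectedness results for the closed loci where the cohomology is bounded below.
In (i) the cohomology is not allowed to grow at all.

The scope of these theorems should be kept in mind.
The ambient space changes, so we do not answer the corresponding questions in a fixed $\PP^r$.
The limits are non-reduced in general, and mixed algebras are not treated.

The proof combines several known ideas.
Realizing local cohomology by syzygy modules goes back to Evans and Griffith \cite{EG}, and Koszul cycles over a Noether normalization appear in Goto's structure theorem \cite{Goto}.
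Proposition~\ref{prop_stable} is a version for degenerations of the spherical filtration of Auslander and Bridger \cite{AB}.
Degenerating a finite algebra to a square-zero extension is also a familiar device (see \cite{Poonen}).
These constructions only control a module up to free summands, which is not enough to degenerate a given ring.
The main new step is to remove those summands: they lift along the degeneration (Lemma~\ref{lem_split}), and over a sufficiently small Noether normalization there are enough of them to cancel in every degree (Proposition~\ref{prop_positive}).

The paper is organized as follows.
Section~\ref{sect_modules} treats degenerations of modules.
Section~\ref{sect_algebras} contains the main theorem, from which Theorem~\ref{thmA} and the first two parts of Theorem~\ref{thmB} follow.
Fiber-full models are constructed in Section~\ref{sect_models}, and Theorem~\ref{thmC} is proved in Section~\ref{sect_conn}.

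\section{Degenerations of modules to Koszul cycles}
\label{sect_modules}

Here we degenerate a torsion-free module, up to free summands, to a direct sum of modules of Koszul cycles.
We work with the following data.

\begin{setup}
\label{setup}
Let $d,e\ge1$ and $A=\kk[x_1,\ldots,x_d]$ with $\deg(x_l)=e$ for all $l$.
Modules are finitely generated and graded.
For $0\le j\le d$, let $\pp_j=(x_{j+1},\ldots,x_d)$ and $A_j=A/\pp_j$.
For an $A$-module $M$, let $h_M$ be its table and $H_M$ its Hilbert function, and set
$$
M^\vee=\Hom_A(M,A(-de))\qquad\text{and}\qquad E^i(M)=\Ext_A^{d-i}(M,A(-de)).
$$
For $n\ge1$, let $A^{[n]}=\kk[x_1^n,\ldots,x_d^n]$. All our notation applies to $A^{[n]}$, with $ne$ in place of $e$.
\end{setup}

\begin{remark}
\label{rem_basic}
We use the following standard facts (see \cite{BH,Eis}).
\begin{enumerate}[(i)]
\item By local duality, $E^i(M)$ is the graded $\kk$-dual of $\HL^i(M)$. Its Hilbert function is $\nu\mapsto h^i_M(-\nu)$.
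\item $M$ is torsion-free if and only if $E^0(M)=0$ and $\dim E^i(M)\le i-1$ for $0<i<d$.
\item If $p^i_M$ is the quasi-polynomial that agrees with $h_M^i$ for $\nu\ll0$, then $H_M=\sum_i(-1)^i(h^i_M-p^i_M)$ by the Grothendieck--Serre formula \cite[Theorem 4.4.3]{BH}. So $h_M$ determines $H_M$. Conversely, $H_M$ determines $\sum_i(-1)^ih_M^i$.
\item Graded modules satisfy the Krull--Schmidt theorem, so direct summands can be cancelled.
\item A bounded complex of graded free modules is the direct sum of a minimal complex, which depends only on its quasi-isomorphism class, and of \emph{trivial} complexes $A(a)\xrightarrow{\,1\,}A(a)$. The same holds for finer gradings.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{type} is a finite multiset $\Sigma$ of pairs $(j,a)$ with $0\le j\le d$ and $a\in\ZZ$.
Its Hilbert function is that of $A_\Sigma:=\bigoplus_{(j,a)\in\Sigma}A_j(-a)$.
A \emph{refinement} of $\Sigma$ is obtained by repeatedly replacing a pair $(j,a)$ with $j\ge1$ by the two pairs $(j,a+e)$ and $(j-1,a)$. This does not change the Hilbert function.
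Given $\beta\in\ZZ^d$, a type is \emph{$\beta$-normal} if $\beta_j\le a<\beta_j+e$ for each of its pairs $(j,a)$ with $j\ge1$.
\end{definition}

\begin{lemma}
\label{lem_types}
\begin{enumerate}[\rm (i)]
\item Suppose that $f:\ZZ\to\NN$ vanishes for $\nu\ll0$ and is a quasi-polynomial of period $e$ and degree less than $d$ for $\nu\gg0$. Then $f$ is the Hilbert function of a type.
\item Any finitely many types have $\beta$-normal refinements for a common $\beta$.
\item A $\beta$-normal type is determined by its Hilbert function.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Treating the residue classes separately, we may assume $e=1$.
If $f$ has finite support, use pairs $(0,a)$.
Otherwise the leading term of $f$ is $\mu\,\nu^{j-1}/(j-1)!$ for some integers $j,\mu\ge1$.
For $a\gg0$ the function $f-\mu H_{A_j(-a)}$ is non-negative and has smaller degree, and we conclude by induction.

(ii) Take $\beta_d$ larger than every $a$ that occurs in a pair $(d,a)$, and refine these pairs until $\beta_d\le a<\beta_d+e$. Then do the same for $j=d-1,\ldots,1$.

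(iii) The multiplicity of $(d,a)$ is read from the coefficient of $\nu^{d-1}$ in the Hilbert polynomial on the class $a+e\ZZ$. Subtract these pairs and continue with $j=d-1,\ldots,1$. What remains determines the pairs $(0,a)$.
\end{proof}

We now introduce the modules from which the limits are built.
Let $K^j_\bullet$ be the Koszul complex on $x_{j+1},\ldots,x_d$.
For $0\le j<i\le d$, define the $\ZZ^d$-graded module
$$
Z_{i,j}:=\Coker\big(K^j_{i-j+1}\to K^j_{i-j}\big)(-je).
$$
It is generated in degree $ie$, and $Z_{d,j}\cong A(-de)$.
For $i<d$ we have an exact sequence
\begin{equation}
\label{eq_koszul}
0\to Z_{i+1,j}\to A(-ie)^{\binom{d-j}{i-j}}\to Z_{i,j}\to0 .
\end{equation}
The self-duality $(K^j_s)^\vee\cong K^j_{d-j-s}(-je)$ shows that, for $i<d$, we have $E^i(Z_{i,j})\cong A_j$ and $E^l(Z_{i,j})=0$ for $l\ne i,d$.

A \emph{system of types} is a tuple $\Sigma=(\Sigma^1,\ldots,\Sigma^{d-1})$ of types with $j<i$ for all $(j,a)\in\Sigma^i$. We set
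$$
Z_\Sigma:=\bigoplus_{i=1}^{d-1}\ \bigoplus_{(j,a)\in\Sigma^i}Z_{i,j}(a),
$$
so that $E^i(Z_\Sigma)\cong A_{\Sigma^i}$ for $0<i<d$.
For a type or a system of types $\Sigma$, let $\Sigma[n]$ be obtained by replacing each pair $(j,a)$ with the $n^j$ pairs $(j,a+e|b|)$, where $b\in\{0,\ldots,n-1\}^j$ and $|b|=b_1+\cdots+b_j$.
We write $Z^{[n]}_\Sigma$ for the module attached to $\Sigma[n]$ over the ring $A^{[n]}$.

\begin{lemma}
\label{lem_restrict}
As an $A^{[n]}$-module, $Z_\Sigma$ is the direct sum of $Z_\Sigma^{[n]}$ and a free module.
The decomposition respects the $\ZZ^d$-gradings, up to a shift on each summand.
\end{lemma}
\begin{proof}
Over $A^{[n]}$, the complex $K^j_\bullet$ is a free resolution of $A_j=\bigoplus_bA^{[n]}_jx^b$.
By Remark~\ref{rem_basic}(v), it is the sum of a trivial complex and one Koszul complex on $x_{j+1}^n,\ldots,x_d^n$ for each $b$.
The summand of $Z_{i,j}(a)$ given by $b$ is the module $Z_{i,j}$ over $A^{[n]}$, shifted by $a-je-e|b|+jne$.
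This shift equals $a+e|b'|$, where $b'_l=n-1-b_l$.
\end{proof}

A weight $w\in\ZZ^d$ makes $A$ bigraded, by degree and weight.
We give a new variable $t$ degree $0$ and weight $1$.

\begin{definition}
Let $M$ be a graded $A$-module and $N$ be a bigraded one.
We write $M\dg_wN$ if there is a finitely generated bigraded $A[t]$-module $\MM$, on which $t$ is a nonzerodivisor, with $\MM/(t-1)\MM\cong M$ as graded modules and $\MM/t\MM\cong N$ as bigraded modules.
When $N$ is written as a direct sum of shifts of the modules $A_j$ and $Z_{i,j}$, each summand may carry an arbitrary shift of weight, which we omit from the notation.
\end{definition}

\begin{remark}
\label{rem_deg}
\begin{enumerate}[(i)]
\item Each $[\MM]_\nu$ is a free $\kk[t]$-module of finite rank, so $H_M=H_N$. Note also that $t-1$ is a nonzerodivisor on every bigraded $A[t]$-module.
\item The relation $\dg_w$ is compatible with direct sums, and it restricts to $A^{[n]}$ with the induced weight.
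\item If $0\to N'\to W\to N''\to0$ is an exact sequence of bigraded modules, then $W\dg_wN'\oplus N''$. Indeed, take $\MM=N'[t]+tW[t]\subset W[t]$.
\end{enumerate}
\end{remark}

Recall that $x_1,\ldots,x_d$ is \emph{filter-regular} on a module $E$ if multiplication by $x_{j+1}$ on $E/(x_1,\ldots,x_j)E$ has a kernel of finite length for all $0\le j<d$.
In this case, put
$$
E_0=E,\qquad T_j=\HL^0(E_j),\qquad E_{j+1}=E_j/(T_j+x_{j+1}E_j).
$$
Since $E_j$ agrees with $E/(x_1,\ldots,x_j)E$ in large degrees, we have $T_j=(0:_{E_j}x_{j+1}^\infty)$ for $j<d$, and $T_d=E_d$.
Let $\Sigma(E)$ be the type that contains $(j,a)$ with multiplicity $\dim_\kk[T_j]_a$.
If $e=1$, then $\reg(E_{j+1})\le\reg(E_j)$, and so
\begin{equation}
\label{eq_reg}
a\le\reg(E)\qquad\text{for all }(j,a)\in\Sigma(E).
\end{equation}
The next lemma rests on the properties of the reverse lexicographic order found by Bayer and Stillman \cite{BS}.

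\begin{lemma}
\label{lem_revlex}
Let $x_1,\ldots,x_d$ be filter-regular on $E$, and let $\Sigma$ be a refinement of $\Sigma(E)$.
Then $E\dg_wA_\Sigma$ for $w=-(c^{d+1},c^d,\ldots,c^2)$ and all $c\gg0$.
\end{lemma}
\begin{proof}
Write $E=F/N$, where $F$ is free with homogeneous basis $f_1,f_2,\ldots$\,.
Order the monomials of $F$ first by degree.
In a fixed degree, set $x^\alpha f_p>x^{\alpha'}f_q$ if the first non-zero entry of $\alpha-\alpha'$ is negative, or if $\alpha=\alpha'$ and $p>q$.
For a graded submodule $N'\supset(x_1,\ldots,x_j)F$ we have
$$
\ini(N':x_{j+1}^\infty)=\ini(N'):x_{j+1}^\infty\qquad\text{and}\qquad\ini(N'+x_{j+1}F)=\ini(N')+x_{j+1}F
$$
(see \cite[Proposition 15.12]{Eis}).
Let $U=\ini(N)$. It follows that the modules $T_j$ attached to $E$ and to $F/U$ have the same Hilbert functions.

Put $U_j=U:(x_1\cdots x_j)^\infty$ for $0\le j\le d$, and $U_{d+1}=F$.
By induction on $j$, we have $(F/U)_j=F/(U_j+(x_1,\ldots,x_j)F)$.
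So the module $T_j$ of $F/U$ has a basis formed by the monomials of $U_{j+1}\setminus U_j$ that do not involve $x_1,\ldots,x_j$.
List all these monomials as $u_1,\ldots,u_s$, by increasing $j$ and, for fixed $j$, by decreasing degree.
Let $j_\lambda$ be the index $j$ that belongs to $u_\lambda$.
Since $x_1,\ldots,x_j$ are nonzerodivisors on $F/U_j$, we obtain
\begin{equation}
\label{eq_flag}
\big(U+(u_1,\ldots,u_{\lambda-1})\big):u_\lambda=\pp_{j_\lambda}\quad\text{for all }\lambda,\qquad U+(u_1,\ldots,u_s)=F.
\end{equation}
Property \eqref{eq_flag} persists when an entry $(u,j)$ of the list, with $j\ge1$, is replaced by $(x_ju,j)$ followed by $(u,j-1)$.
We may therefore assume that the pairs $(j_\lambda,\deg u_\lambda)$ form the type $\Sigma$.

By \eqref{eq_flag}, the monomials outside $U$ are the $x^\alpha u_\mu$ with $x^\alpha\in\kk[x_1,\ldots,x_{j_\mu}]$, each occurring once.
They form a $\kk$-basis of $E$.
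For $l>j_\lambda$, expand $x_lu_\lambda$ in this basis.
Each $x^\alpha u_\mu$ that occurs is either smaller than $x_lu_\lambda$, or equal to it with $\mu<\lambda$.
Give $f_p$ the weight $pc$.
For $c\gg0$, in the first case we have $\wt(x^\alpha u_\mu)\le\wt(x_lu_\lambda)-s$.

Let $N'$ be the kernel of the surjection $\bigoplus_\lambda A\epsilon_\lambda\to E$ that sends $\epsilon_\lambda$ to $u_\lambda$, and give $\epsilon_\lambda$ the weight $\wt(u_\lambda)+\lambda$.
In each of the above relations, $x_l\epsilon_\lambda$ is the only term of largest weight.
Hence $\ini_w(N')\supset\bigoplus_\lambda\pp_{j_\lambda}\epsilon_\lambda$, and equality holds because the Hilbert functions agree.
The homogenization of $N'$ with respect to $t$ gives the required family (see \cite[\S15.8]{Eis}).
\end{proof}

We now pass from degenerations of the modules $E^i(M)$ to a degeneration of $M$, up to free summands.

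\begin{proposition}
\label{prop_stable}
Let $M$ be a torsion-free $A$-module, and let $\Sigma$ be a system of types with $E^i(M)\dg_wA_{\Sigma^i}$ for $0<i<d$.
Then there are free modules $F$ and $F'$ such that
$$
M\oplus F\;\dg_w\;Z_\Sigma\oplus F'.
$$
\end{proposition}
\begin{proof}
For a bounded complex $C$ of free modules, set $\Phi(C)=\Coker\big((C^1)^\vee\to(C^0)^\vee\big)$.
By Remark~\ref{rem_basic}(v), up to free summands $\Phi(C)$ depends only on the quasi-isomorphism class of $C$.
Dualize a finite free resolution of $M$, and splice the result with a finite free resolution of $M^\vee$ placed in negative cohomological degrees.
This gives a complex $C$ with $\Phi(C)=M$, whose only cohomology is $\HH^q(C)=E^{d-q}(M)$ for $0<q<d$.

For $0<q<d$, take a family that realizes $\HH^q(C)\dg_wA_{\Sigma^{d-q}}$.
Let $\mathcal G_q$ be a finite bigraded free resolution of it over $A[t]$, placed in cohomological degrees $\le q$.
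Then $G_q=\mathcal G_q/(t-1)\mathcal G_q$ resolves $\HH^q(C)$, and $\overline G_q=\mathcal G_q/t\mathcal G_q$ resolves $A_{\Sigma^{d-q}}$.

The truncation $\tau_{\le q}C$ is the cone of a morphism $G_q[-1]\to\tau_{\le q-1}C$ in the derived category.
Since $G_q$ is a bounded complex of free modules, such a morphism is represented by a chain map.
By induction on $q$, the complex $C$ is quasi-isomorphic to $\bigoplus_qG_q$ with a differential $\partial+\theta$.
Here $\partial$ is the sum of the differentials of the $G_q$, and $\theta$ maps $G_q$ into $\bigoplus_{q'<q}G_{q'}$.

Add $qc$ to the weights of $\mathcal G_q$.
In the matrix of $\theta$, replace each monomial $x^\alpha$ in the entry from a basis element $\epsilon$ to a basis element $\epsilon'$ by
$$
x^\alpha\,t^{\wt(\epsilon)-\wt(\epsilon')-\wt(x^\alpha)}.
$$
For $c\gg0$ all these exponents of $t$ are positive.
Adding the resulting map to the differential of $\bigoplus_q\mathcal G_q$ gives a bihomogeneous map.
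Its square vanishes at $t=1$, and so it is zero.
We obtain a complex $\mathcal C$ of bigraded free $A[t]$-modules such that $\mathcal C/(t-1)\mathcal C$ is quasi-isomorphic to $C$ and $\mathcal C/t\mathcal C=\bigoplus_q\overline G_q$.

Let $\mathcal P$ be the complex with $\mathcal P_p=\Hom_{A[t]}(\mathcal C^p,A[t](-de))$ for $p\ge0$ and $\mathcal P_p=0$ for $p<0$, and let $\MM=\HH_0(\mathcal P)$.
Put $i=d-q$.
The complex $\overline G_q$ is the sum of a trivial complex and the complexes $K^j_\bullet(-a)$ for $(j,a)\in\Sigma^i$, with $K_s^j$ in cohomological degree $q-s$.
By self-duality, such a summand contributes $K^j_{i-j+p}(a-je)$ to $\mathcal P_p/t\mathcal P_p$.
That is, it contributes a resolution of $Z_{i,j}(a)$.
Therefore
$$
\HH_1(\mathcal P/t\mathcal P)=0\qquad\text{and}\qquad\MM/t\MM\cong Z_\Sigma\oplus(\text{free}).
$$
The first equality implies that $t$ is a nonzerodivisor on $\MM$.
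Finally, $\MM/(t-1)\MM=\Phi(\mathcal C/(t-1)\mathcal C)$ agrees with $M$ up to free summands.
We finish by adding a free $A[t]$-module to $\MM$.
\end{proof}

The last lemma of this section lifts free summands from the special fiber.

\begin{lemma}
\label{lem_split}
Suppose that $M\dg_wN\oplus F$, where $F$ is bigraded free and $h^{d-1}_M=h^{d-1}_N$.
Then $M\cong M_0\oplus F$ for a module $M_0$ with $M_0\dg_wN$.
\end{lemma}
\begin{proof}
Let $\MM$ realize the degeneration, and set $\mathcal E=\Ext^1_{A[t]}(\MM,A[t])$.
The long exact sequences given by $t-1$ and by $t$ yield
$$
\mathcal E/(t-1)\mathcal E\cong\Ext^1_A(M,A)\qquad\text{and}\qquad\mathcal E/t\mathcal E\hookrightarrow\Ext^1_A(N,A).
$$
By hypothesis, these two Ext modules have the same Hilbert function.
So the graded $\kk[t]$-module $[\mathcal E]_\nu$ has no more minimal generators than its rank, and hence it is free.
Thus $t$ is a nonzerodivisor on $\mathcal E$, and the map $\Hom_{A[t]}(\MM,A[t])\to\Hom_A(\MM/t\MM,A)$ is surjective.
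The projection $\MM/t\MM\to F$ therefore lifts to a bigraded map $\MM\to F[t]$.
This map is surjective by Nakayama's lemma, and so it splits.
Its kernel is the required family.
\end{proof}

\section{A common degeneration for graded algebras}
\label{sect_algebras}

We keep Setup~\ref{setup}.
Let $B$ be a Noetherian ring, $T$ be a positively graded polynomial ring over $B$, and $M$ be a finitely generated graded $T$-module.
We call $M$ \emph{fiber-full} if $M$ and all the $\HL^i(M)$ are flat over $B$.
We need the following results of Cid-Ruiz.

\begin{theorem}[{\cite[Theorems A and B]{CR}}]
\label{thm_CR}
If $M$ is fiber-full, then the modules $\Ext^i_T(M,T)$ are flat over $B$, and both they and the $\HL^i(M)$ commute with arbitrary base change.
If $B$ is a domain, then any $M$ becomes fiber-full after inverting a non-zero element of $B$.
\end{theorem}

The next lemma is well known.

\begin{lemma}
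\label{lem_constant}
Let $B$ be a domain.
\begin{enumerate}[\rm (i)]
\item If $M$ is flat over $B$, its generic fiber has table $h$, and another fiber has table $g$, then $h\preceq g$.
\item If all the fibers of $M$ have the same table, then $M$ is fiber-full.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii), each $[M]_\nu$ has constant fiber dimension by Remark~\ref{rem_basic}(iii), so $M$ is flat in both cases.
Let $T$ have $s$ variables, and let $F_\bullet$ be a graded resolution of $M$ by free modules of finite rank.
Then $G_\bullet=[\HL^s(F_\bullet)]_\nu$ is a complex of finite free $B$-modules with $\HH_{s-i}(G_\bullet\otimes_BC)\cong[\HL^i(M\otimes_BC)]_\nu$ for every $B$-algebra $C$ (see \cite[Lemma 3.4]{CCS}).
For (i), let $\tau^i(\nu)$ be the drop in rank of $G_{s-i}\to G_{s-i-1}$ at the given fiber.
For (ii), all these drops vanish.
The differentials of $G_\bullet$ then have projective cokernels, and so its homology is projective.
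\end{proof}

\begin{lemma}
\label{lem_necessary}
The table of an unmixed graded algebra of dimension $d$ is admissible.
Conversely, if $R$ has dimension $d$ and $h_R\preceq g$ with $g$ admissible, then $R$ is unmixed.
\end{lemma}
\begin{proof}
Choose a Noether normalization $A\subset R$ as in Setup~\ref{setup}. We may take $e$ to be divisible by any given integer.
The algebra $R$ is unmixed if and only if it is torsion-free over $A$.
So (T1), (T2) and the converse follow from Remark~\ref{rem_basic}.
For (T3), take a residue class whose modulus divides $e$.
The part of $R$ with degrees in this class is a torsion-free direct summand over $A$.
If it is non-zero, then its module $E^d$ has dimension $d$, and so $p^d$ has degree $d-1$ on the class.
\end{proof}

We come to the numerical statement that makes cancellation possible.
For a function $f$ on $\ZZ$, write $f(z)=\sum_\nu f(\nu)z^\nu$.

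\begin{proposition}
\label{prop_positive}
Let $h$ be admissible with period $e$, and let $H$ be as in {\rm (T2)}.
Let $\Sigma$ be a system of types such that $\Sigma^i$ has Hilbert function $\nu\mapsto h^i(-\nu)$ for $0<i<d$.
Define the Laurent polynomial
$$
\sum_\nu c_\nu z^\nu:=(1-z^{ne})^d\big(H(z)-H_{Z_\Sigma^{[n]}}(z)\big).
$$
Given $C>0$, there is $\gamma>0$ such that the following hold for all $n\gg0$:
\begin{enumerate}[\rm (i)]
\item $c_\nu\ge0$ for all $\nu$, $c_\nu=0$ for $\nu<0$, and $c_0=1$.
\item $c_\nu\ge\gamma n^{d-1}$ if $ne-C\le\nu\le(d-1)ne+C$ and $H$ does not vanish identically on $\nu+e\ZZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Z=Z_\Sigma^{[n]}$.
Fix $0\le\rho<e$, consider the degrees $\nu=\rho+eu$, and put
$$
\delta=\min\{u,\;dn-u,\;n\}.
$$
Let $Q(z)=(1-z^e)^dH(z)$, which is a polynomial, and let $\sigma$ be the sum of its coefficients in the degrees congruent to $\rho$.
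Then $H(\rho+eu)=\sigma u^{d-1}/(d-1)!+\cdots$ for $u\gg0$, so $\sigma\ge0$.
If $\sigma=0$, then $p^d$ has degree less than $d-1$ on this class.
By (T3), the functions $h^i$, $H$ and $H_Z$ then vanish on the class, and so does $c_\nu$.
From now on we assume $\sigma>0$.

\smallskip
\emph{The middle range.}
Let $\phi_j(u)$ be the number of $b\in\{0,\ldots,n-1\}^j$ with $|b|=u$.
We claim that the following hold for each fixed integer $v$ as $\delta\to\infty$, uniformly in $u$ and $n$:
\begin{align}
\phi_j(u+v-ln)&=O\big(\delta^{\max\{j-1,0\}}\big)\quad\text{for }0\le l\le d-j,\label{eq_est1}\\
\phi_d(u+v)-\phi_d(u)&=o(\delta^{d-1}),\label{eq_est2}\\
\phi_d(u)&\ge\gamma_0\,\delta^{d-1}\quad\text{for some constant }\gamma_0>0.\label{eq_est3}
\end{align}
A coordinate $b_1$ of a vector counted in \eqref{eq_est1} satisfies $0\le b_1\le n-1$, $b_1\le u+v$, and $n-1-b_1\le dn-u-v$.
So each coordinate takes at most $\delta+|v|+1$ values, and the last one is determined by the others. This proves \eqref{eq_est1}.
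For $d\ge2$, estimate \eqref{eq_est2} follows from \eqref{eq_est1} and the identity
$$
\phi_d(u)-\phi_d(u-1)=\phi_{d-1}(u)-\phi_{d-1}(u-n).
$$
For $d=1$, its left-hand side is zero when $\delta$ is large.
For \eqref{eq_est3}, the symmetry $\phi_d(u)=\phi_d(d(n-1)-u)$ lets us assume $u\le d(n-1)/2$, at the cost of changing $\delta$ by at most $d$.
Choose any integers $b_1,\ldots,b_{d-1}$ in the interval $[\frac ud-\frac\delta{4d},\frac ud]$.
Then $b_d=u-b_1-\cdots-b_{d-1}$ satisfies $0\le b_d\le\frac{n-1}2+\frac n4\le n-1$, which proves the claim.

We have $(1-z^{ne})^dH(z)=Q(z)(1+z^e+\cdots+z^{(n-1)e})^d$.
By \eqref{eq_est2}, its coefficient in degree $\nu$ is $\sigma\phi_d(u)+o(\delta^{d-1})$.
Over $A^{[n]}$, the module $Z_{i,j}$ has a resolution whose terms are sums of copies of $A^{[n]}(-pne)$ with $i\le p\le d$.
Hence the coefficient of $(1-z^{ne})^dH_Z(z)$ in degree $\nu$ is a fixed linear combination of numbers $\phi_j(u+v-ln)$, where $l=p-j$ and $j\le d-2$.
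By \eqref{eq_est1}, it is $o(\delta^{d-1})$.
Using \eqref{eq_est3}, we find $\delta_0$ and $\gamma_1>0$, independent of $n$, such that
$$
c_\nu\ge\gamma_1\delta^{d-1}\qquad\text{whenever }\delta\ge\delta_0.
$$
This proves (ii). It remains to treat $u<\delta_0$ and $u>dn-\delta_0$.

\smallskip
\emph{The two ends.}
There is a constant $C_0$ such that $Z$ is generated in degrees between $ne-C_0$ and $(d-1)ne+C_0$.
So, for $u<\delta_0$ and $n\gg0$, we have
$$
c_\nu=H(\nu),
$$
and (T2) applies.
For the other end, note that $(1-z^{ne})^d$ annihilates the two-sided series $p^i(z)$ and $p_Z^i(z)$.
Also $h^i_Z=h^i$ for $i<d$.
The definition of $H$ and Remark~\ref{rem_basic}(iii) therefore give
$$
\sum_\nu c_\nu z^\nu=z^{dne}(1-z^{-ne})^d\big(h^d(z)-h_Z^d(z)\big).
$$
Since $\HL^d$ is right exact, $\HL^d(Z)$ vanishes in degrees larger than $-ne+C_0$.
So, for $u>dn-\delta_0$ and $n\gg0$, we have $c_\nu=h^d(\nu-dne)\ge0$.
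\end{proof}

For a graded algebra $R$, the modules $E^i(R)$ are $R$-modules that do not depend on the Noether normalization, by Remark~\ref{rem_basic}(i).

\begin{definition}
A class $\mathfrak C$ of graded algebras of dimension $d$, over possibly different fields, is \emph{$e$-bounded} if the following holds.
Each $R\in\mathfrak C$ can be given a system of parameters of degree $e$ that is filter-regular on $E^i(R)$ for $0<i<d$, in such a way that only finitely many types $\Sigma(E^i(R))$ occur.
\end{definition}

A finite class is $e$-bounded for all sufficiently divisible $e$.
Indeed, filter-regular systems of parameters exist by prime avoidance, and they remain filter-regular when their elements are raised to positive powers.
We can now prove the main theorem.

\begin{theorem}
\label{thm_main}
Let $g=(g^0,\ldots,g^d)$ be admissible with period $e$.
Let $\mathfrak C$ be an $e$-bounded class, possibly empty, such that $h_R\preceq g$ for all $R\in\mathfrak C$.
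Then there are a positively graded polynomial ring $S$ over $\ZZ$ and a homogeneous ideal $J\subset S$ with the following properties:
\begin{enumerate}[\rm (i)]
\item $\Lambda=S/J$ is $\ZZ^d$-graded and fiber-full over $\ZZ$, and $\Lambda\otimes\kk$ has table $g$ for every field $\kk$.
\item For every $R\in\mathfrak C$, with ground field $\kk$, there are a homogeneous ideal $I\subset S_\kk=S\otimes\kk$ and a weight $w$, for which $J$ is homogeneous, such that
$$
R\cong S_\kk/I\qquad\text{and}\qquad\ini_w(I)=JS_\kk .
$$
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the numerical data.}
Let $H$ be the function attached to $g$ by (T2).
Each $R\in\mathfrak C$ is unmixed by Lemma~\ref{lem_necessary}, and it has Hilbert function $H$ because $h_R\preceq g$.
Write $g^i=h_R^i+\tau_R^i+\tau_R^{i-1}$, and note that $\tau_R^0=0$.
By boundedness, only finitely many tuples $h_R$ and $\tau_R$ occur.

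For $0<i<d$, use Lemma~\ref{lem_types}(i) to choose types with Hilbert functions $g^i(-\nu)$ and $\tau_R^i(-\nu)$.
Refine them, together with the types $\Sigma(E^i(R))$, to $\beta$-normal types for one $\beta$.
Call the results $\Gamma^i$, $\Theta_R^i$ and $\Sigma_R^i$, respectively, and let $\Theta^0_R$ be empty.
By Lemma~\ref{lem_types}(iii),
\begin{equation}
\label{eq_union}
\Gamma^i=\Sigma_R^i\sqcup\Theta_R^i\sqcup\Theta_R^{i-1}\qquad\text{for }0<i<d.
\end{equation}
By (T1), the tuples $\Gamma$, $\Sigma_R$ and $\Theta_R$ are systems of types.
Only finitely many of them occur, so the integer $n\gg0$ used below can be chosen independently of $R$.

\smallskip
\emph{Step 2: the limit.}
Let $c_\nu$ be the integers that Proposition~\ref{prop_positive} attaches to $g$ and $\Gamma$. Set
$$
L=Z_\Gamma^{[n]}\oplus\bigoplus_{\nu>0}A^{[n]}(-\nu)^{c_\nu}.
$$
Then $A^{[n]}\oplus L$ has Hilbert function $H$, and its table agrees with $g$ for $i<d$.
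By Remark~\ref{rem_basic}(iii), its table is $g$.

The same Koszul matrices define $L$ over $\ZZ$.
Let $y_1,\ldots,y_s$ be variables corresponding to the standard generators of the summands of $L$. They have positive degrees.
Let $S=\ZZ[x_1^n,\ldots,x_d^n,y_1,\ldots,y_s]$, and let $J$ be generated by $(y_1,\ldots,y_s)^2$ and the Koszul relations that present $L$.
Then $\Lambda=S/J$ is $\ZZ^d$-graded, and $\Lambda\otimes\kk$ is the trivial extension $A^{[n]}\ltimes L$.
Part (i) follows from Lemma~\ref{lem_constant}(ii).

\smallskip
\emph{Step 3: degenerating $R$ as a module.}
Fix $R\in\mathfrak C$, and let $A\subset R$ be generated by its chosen system of parameters.
By Lemma~\ref{lem_revlex}, there is one weight $w$ with $E^i(R)\dg_wA_{\Sigma_R^i}$ for all $0<i<d$.
Apply Proposition~\ref{prop_stable}, and restrict scalars by Lemma~\ref{lem_restrict}.
From now on we work over $A^{[n]}$ with the induced weight. We obtain
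$$
R\oplus F\;\dg\;Z_{\Sigma_R}^{[n]}\oplus F'
$$
with $F$ and $F'$ free.
By Proposition~\ref{prop_positive}(i), applied to $h_R$ and $\Sigma_R$, there is a free module $F_R$ such that $Z^{[n]}_{\Sigma_R}\oplus F_R$ has Hilbert function $H$.
Comparing Hilbert functions gives $F'\cong F_R\oplus F$ as graded modules.
Now apply Lemma~\ref{lem_split} and cancel $F$. The result is
$$
R\cong M_0\oplus F_R\qquad\text{with}\qquad M_0\dg Z^{[n]}_{\Sigma_R}.
$$

Next consider the free module
$$
W=\bigoplus_{i=1}^{d-1}\ \bigoplus_{(j,a)\in\Theta_R^i[n]}A^{[n]}(a-ine)^{\binom{d-j}{i-j}}.
$$
It has rank $O(n^{d-2})$, and it is generated in degrees between $ne-C$ and $(d-1)ne+C$ for a constant $C$.
These degrees lie in classes modulo $e$ on which $g$ is not identically zero.
By (T3), $H$ is not identically zero on these classes either.
So Proposition~\ref{prop_positive}(ii) shows that $F_R\cong A^{[n]}\oplus W\oplus F_1$ with $F_1$ free.

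Since $[R]_0=\kk$, the summand $A^{[n]}$ is generated by $1\in R$.
Thus $R=A^{[n]}\oplus M$ with $M\cong M_0\oplus W\oplus F_1$.
By \eqref{eq_koszul} and Remark~\ref{rem_deg}(iii), the summand of $W$ indexed by $i$ and $(j,a)$ degenerates to $Z_{i,j}(a)\oplus Z_{i+1,j}(a)$.
The second module is free when $i=d-1$.
Together with \eqref{eq_union}, this gives $M\dg Z_\Gamma^{[n]}\oplus F_2$ with $F_2$ free.
The Hilbert function determines $F_2$, and we conclude that
$$
M\dg L .
$$

\smallskip
\emph{Step 4: degenerating the multiplication.}
Let $\MM$ realize $M\dg L$.
Lift the standard generators of $L$ to bihomogeneous elements of $\MM$, and give $y_1,\ldots,y_s$ the weights of these elements.
Then $J$ is homogeneous for the weight.
By Nakayama's lemma the lifts generate $\MM$, so setting $t=1$ gives a surjection $S_\kk\to R$. Let $I$ be its kernel.

Since $t$ is a nonzerodivisor on $\MM$, each Koszul relation of $L$ lifts to a bihomogeneous relation of $\MM$.
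It is therefore the initial form of an element of $I$ that is linear in the $y_p$.
The ideal $I$ also contains, for all $p$ and $q$, an element
$$
y_py_q-f_0-f_1y_1-\cdots-f_sy_s\qquad\text{with }f_l\in A^{[n]}.
$$
Add the same large integer to the weights of all the $y_p$, and call the resulting weight $w$.
The initial forms of the linear relations do not change, and the element above has initial form $y_py_q$.
Hence $\ini_w(I)\supset JS_\kk$.
Both quotients have Hilbert function $H$, so equality holds.
\end{proof}

\begin{corollary}
\label{cor_AB}
Theorem~\ref{thmA} and parts {\rm (i)} and {\rm (ii)} of Theorem~\ref{thmB} hold.
\end{corollary}
\begin{proof}
For Theorem~\ref{thmA}, the implication $(1)\Rightarrow(3)$ and the last assertion follow from Theorem~\ref{thm_main} with $g=h_R$ and $\mathfrak C=\{R,R'\}$.
If (3) holds, the homogenizations of $I$ and $I'$ are families over $\kk[t]$ with a common fiber at $t=0$.
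They are fiber-full by Lemma~\ref{lem_constant}(ii), so (2) holds.
The implication $(2)\Rightarrow(1)$ follows from base change (Theorem~\ref{thm_CR}).

In Theorem~\ref{thmB}, the necessity of the conditions in (i) and (ii) is given by Lemma~\ref{lem_necessary} and Lemma~\ref{lem_constant}(i).
For sufficiency, apply Theorem~\ref{thm_main} with $\mathfrak C=\emptyset$ and with $\mathfrak C=\{R\}$, respectively.
The algebra $\Lambda\otimes\kk$ is unmixed by Lemma~\ref{lem_necessary}.
\end{proof}

\begin{remark}
\label{rem_monomial}
The weights in Theorem~\ref{thmA} cannot be replaced by term orders.
Take $d=e=2$ and $R=A\ltimes(x_1,x_2)(1)$.
This algebra is unmixed, and $\HL^1(R)$ is one-dimensional and lies in degree $-1$.
On the other hand, let $J$ be a monomial ideal, and let $\alpha$ be a multidegree with a negative entry.
The \v{C}ech complex of $S/J$ in degree $\alpha$ does not change when that entry is decreased.
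So $\HL^1(S/J)$ has infinite length as soon as it is non-zero in some negative degree.
\end{remark}

\section{Fiber-full models of a graded algebra}
\label{sect_models}

Because the limit in Theorem~\ref{thm_main} is defined over $\ZZ$, it can replace the bad fibers of any family.
This proves Theorem~\ref{thmB}(iii).

\begin{theorem}
\label{thm_model}
Let $B$ be a Noetherian domain with fraction field $\kk$, and let $R$ be an unmixed graded $\kk$-algebra of positive dimension.
Let $\Lambda=S/J$ be given by Theorem~\ref{thm_main} for $g=h_R$ and a class that contains $R$.
Then there are an element $0\ne b\in B$ and a graded quotient $\RR$ of $S\otimes B$, fiber-full over $B$, such that
$$
\RR\otimes_B\kk\cong R\qquad\text{and}\qquad\RR/b\RR\cong\Lambda\otimes B/bB .
$$
The element $b$ can be taken to be divisible by any given non-zero element of $B$.
\end{theorem}
\begin{proof}
Write $R=S_\kk/I$ with $\ini_w(I)=JS_\kk$, and let $f_1,\ldots,f_p$ be bihomogeneous generators of $J$.
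For each $l$, choose
$$
\widetilde f_l(t)=f_l+\sum_{q\ge1}t^qf_{l,q}\in S_\kk[t]
$$
such that $\widetilde f_l(1)\in I$, where $f_{l,q}$ has the same degree as $f_l$ and has weight $\wt(f_l)-q$.
The elements $\widetilde f_l(1)$ generate $I$.
Choose $b\neq0$ so that every $bf_{l,q}$ has coefficients in $B$.
By Theorem~\ref{thm_CR}, after replacing $b$ with a multiple, all the fibers of
$$
\RR'=(S\otimes B[1/b])\big/\big(\widetilde f_1(1),\ldots,\widetilde f_p(1)\big)
$$
have table $h_R$.

The polynomial $\widetilde f_l(b^2)$ has coefficients in $B$ and is congruent to $f_l$ modulo $b$.
Define
$$
\RR=(S\otimes B)\big/\big(\widetilde f_1(b^2),\ldots,\widetilde f_p(b^2)\big).
$$
Then $\RR/b\RR\cong\Lambda\otimes B/bB$.
Since the $\widetilde f_l(t)$ are homogeneous for the weight, rescaling the variables by powers of $b$ gives $\RR[1/b]\cong\RR'$.
So every fiber of $\RR$ has table $h_R$, and Lemma~\ref{lem_constant}(ii) shows that $\RR$ is fiber-full.
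\end{proof}

\section{Connectedness \`a la Hartshorne}
\label{sect_conn}

In this last section we prove Theorem~\ref{thmC}.
Fix $r$ and $P$, and let $d=\deg(P)+1\ge2$.
For a pure subscheme $X\subset\PP^r_\kk$ with Hilbert polynomial $P$, set
$$
R(X)=\kk\oplus\bigoplus_{\nu\ge1}\HH^0(X,\OO_X(\nu)).
$$
This is an unmixed graded algebra of dimension $d$.
Its table and the functions $\nu\mapsto\dim_\kk\HH^i(X,\OO_X(\nu))$ determine each other.

\begin{lemma}
\label{lem_bounded}
The algebras $R(X)$, taken over all infinite fields, have finitely many tables and form a $1$-bounded class.
\end{lemma}
\begin{proof}
We first show that finitely many tables occur and that $\reg E^i(R(X))$ is bounded.
The Hilbert scheme over $\ZZ$ is Noetherian.
So it is enough to treat the fibers of one flat family $\mathcal X\subset\PP_B^r$ over a Noetherian domain $B$, after inverting a non-zero element of $B$.
Let $T=B[x_0,\ldots,x_r]$ and $M=B\oplus\bigoplus_{\nu\ge1}\HH^0(\mathcal X,\OO_{\mathcal X}(\nu))$.
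By Serre vanishing and generic base change, we may assume that the formation of $M$ commutes with base change.
By Theorem~\ref{thm_CR}, we may also assume that $M$ is fiber-full.
Then the table of the fibers is constant.
Moreover, a free resolution of $\Ext_T^{r+1-i}(M,T(-r-1))$ specializes to a free resolution of $E^i(R(X))$ for each fiber $X$. This bounds the regularity.

Over an infinite field, $d$ general linear forms are a system of parameters of $R(X)$ and are filter-regular on all the $E^i(R(X))$.
For $(j,a)\in\Sigma(E^i(R(X)))$, the integer $a$ is bounded above by \eqref{eq_reg}.
The multiplicity of the pair is at most $h^i_{R(X)}(-a)$, which is zero for $a\ll0$.
So only finitely many types occur.
\end{proof}

\begin{proposition}
\label{prop_veronese}
Let $g=(g^0,\ldots,g^d)$ be admissible with period $1$.
Let $\Lambda$ be given by Theorem~\ref{thm_main} for $g$ and the class of all the algebras $R(X)$, over infinite fields, with $h_{R(X)}\preceq g$.
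For $m$ sufficiently divisible, the Veronese subring $\Lambda^{(m)}$ is standard graded, and it defines a flat family $Y=\Proj(\Lambda^{(m)})\subset\PP_\ZZ^N$.
The fiber $Y_\kk$ is an $m$-limit of every $X\subset\PP^r_\kk$ whose algebra is in this class.
\end{proposition}
\begin{proof}
The first assertion holds because $\Lambda$ is a finitely generated graded $\ZZ$-algebra whose components are free.
Let $\mathfrak R$ be the family over $\kk[t]$ obtained by homogenizing the ideal of $R(X)$ in Theorem~\ref{thm_main}(ii).
Since $\mathfrak R/t\mathfrak R=\Lambda\otimes\kk$, Nakayama's lemma for the weight grading shows that $\mathfrak R^{(m)}$ is generated by $[\mathfrak R]_m$ over $\kk[t]$.
A weight-homogeneous basis of $[\mathfrak R]_m$ embeds $\Proj(\mathfrak R^{(m)})$ in $\PP^N\times\mathbb A^1$ as a flat $\mathbb G_m$-equivariant family.
Its fiber at $1$ is $X$, embedded by a basis of $\HH^0(X,\OO_X(m))$.
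After a linear change of coordinates, its fiber at $0$ is $Y_\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i) The algebras $R(X)$ of the pure points $X$ of $\Fib^{\mathbf h}_{\PP^r}$ all have the same table $g$.
Apply Proposition~\ref{prop_veronese}.
Local cohomology commutes with Veronese subrings and $\Lambda$ is fiber-full.
Hence $\HH^i(Y,\OO_Y(\nu))$ is a free $\ZZ$-module of rank $\mathbf h_i(m\nu)$.

\smallskip
(ii) Apply Theorem~\ref{thm_model} to $R(X)$ and the same $\Lambda$, with $b$ in the maximal ideal of $V$.
The closed fiber of $\RR^{(m)}$ is a fiber of $\Lambda^{(m)}$, so $\RR^{(m)}$ is standard graded by Nakayama's lemma.
Then $\Proj(\RR^{(m)})\subset\PP^N_V$ is the required point.

\smallskip
(iii) By local duality, a pure subscheme defined by an unmixed algebra $R$ satisfies $(S_\ell)$ if and only if $\dim E^i(R)\le\max\{i-\ell,0\}$ for all $i<d$.
In terms of the table, this says that
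\begin{equation}
\label{eq_serre}
\deg p^i\le\max\{i-\ell,0\}-1\qquad\text{for all }i<d.
\end{equation}
The Cohen--Macaulay condition is the case $\ell=d$.

By the uniform bound on regularity in the Hilbert scheme, there is $m_1$ such that $\dim_\kk\HH^0(X,\OO_X(\nu))=P(\nu)$ for all $X$ and all $\nu\ge m_1$.
After replacing every $X$ with its $m_1$-uple embedding, we may assume that all the algebras $R(X)$ have the same Hilbert function $H$.
Let $h_1,\ldots,h_s$ be the tables of those $R(X)$ for which $X$ satisfies $(S_\ell)$. They are finite in number by Lemma~\ref{lem_bounded}.
Define
$$
\sigma_\alpha^i=\sum_{l=0}^i(-1)^{i-l}h_\alpha^l,\qquad\sigma^i=\max_\alpha\sigma_\alpha^i,\qquad g^i=\sigma^i+\sigma^{i-1},
$$
where the maximum is taken pointwise and $\sigma^{-1}=0$.
The function $\sigma_\alpha^d$ is determined by $H$, so it does not depend on $\alpha$.
The functions $\tau^i=\sigma^i-\sigma_\alpha^i$ then show that $h_\alpha\preceq g$ for all $\alpha$.

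Each $\sigma^i$ agrees with a polynomial for $\nu\ll0$.
Its degree is at most the largest degree of the polynomials attached to the $h_\alpha^l$ with $l\le i$.
The bounds in (T1) and in \eqref{eq_serre} are non-decreasing in $i$, so $g$ satisfies them.
Condition (T2) holds because $g$ and the $h_\alpha$ give the same function $H$.
Condition (T3) is vacuous, since $p^d$ is a polynomial of degree $d-1$.
Thus $g$ is admissible with period $1$, and Proposition~\ref{prop_veronese} gives a common $m$-limit $Y$.
The fibers of $\Lambda^{(m)}$ have the table $\nu\mapsto g(m\nu)$, which satisfies (T1) and \eqref{eq_serre}.
So the fibers of $Y$ are pure and satisfy $(S_\ell)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{BS} D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. \textbf{87} (1987), 1--11.

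\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CCS} M.~Chardin, Y.~Cid-Ruiz and A.~Simis, \emph{Generic freeness of local cohomology and graded specialization}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{CR} Y.~Cid-Ruiz, \emph{Fiber-full modules and a local freeness criterion for local cohomology modules}, Math. Z. \textbf{303} (2023).

\bibitem{CRR1} Y.~Cid-Ruiz and R.~Ramkumar, \emph{The fiber-full scheme}, arXiv:2108.13986.

\bibitem{CRR2} Y.~Cid-Ruiz and R.~Ramkumar, \emph{A local study of the fiber-full scheme}, arXiv:2202.06652.

\bibitem{CV} A.~Conca and M.~Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem{DS} A.~De Stefani and I.~Smirnov, \emph{Decomposition of graded local cohomology tables}, arXiv:1810.01536.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

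\bibitem{EG} E.~G.~Evans and P.~Griffith, \emph{Local cohomology modules for normal domains}, J. London Math. Soc. (2) \textbf{19} (1979), 277--284.

\bibitem{Fum} S.~Fumasoli, \emph{Hilbert scheme strata defined by bounding cohomology}, arXiv:math/0509126.

\bibitem{Goto} S.~Goto, \emph{Maximal Buchsbaum modules over regular local rings and a structure theorem for generalized Cohen--Macaulay modules}, Adv. Stud. Pure Math. \textbf{11} (1987), 39--64.

\bibitem{Har66} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 5--48.

\bibitem{Har01} R.~Hartshorne, \emph{Questions of connectedness of the Hilbert scheme of curves in $\PP^3$}, arXiv:math/0104265.

\bibitem{HS} J.~Herzog and E.~Sbarra, \emph{Sequentially Cohen--Macaulay modules and local cohomology}, arXiv:math/0101082.

\bibitem{KK} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

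\bibitem{Poonen} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008), 817--836.

\bibitem{SS} E.~Sbarra and F.~Strazzanti, \emph{A rigidity property of local cohomology modules}, arXiv:1511.02755.

\end{thebibliography}

\end{document}
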